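\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\LFP}{\mathrm{LFP}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\gnup}{\textup{GNFP-UP}}
\newcommand{\gntc}{\textup{GNFP+TC}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\T}{\mathcal T}
\newcommand{\Lv}{\mathbb L}
\newcommand{\Ht}{\mathbb H}
\newcommand{\below}{\preccurlyeq}

\begin{document}
\title{Unary negation with parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study finite satisfiability for the unary negation and guarded negation
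fragments of least fixpoint logic when fixpoints may have first-order
parameters. We show that the problem is decidable, with no restriction on the
nesting or the alternation of fixpoints. When parameters are used only to form
transitive closures, it is 2ExpTime-complete, as it is without parameters.
We also show that finite satisfiability is in 2ExpTime for propositional dynamic
logic with intersection and converse, and ExpTime-complete for propositional
dynamic logic with loops and converse. Decidability was open for all of these
logics.
\end{abstract}
\maketitle

\section{Introduction}

Danecki~\cite{Dan84} extended propositional dynamic logic (PDL) with an operator
expressing that a program can return to its starting point, and proved that
satisfiability remains decidable. As usual for descendants of modal logic, the
proof replaces a model by a tree-like one. This method says little about finite
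models, because a finite structure can be forced to contain cycles, and the loop
operator can see them. Whether finite satisfiability is decidable for this logic
and its extensions has been asked repeatedly~\cite{GLL09,FFN26,BS26}.

The unary negation fixpoint logic UNFP of ten Cate and Segoufin~\cite{CS13}
stops just short of this difficulty. Their main theorem says that satisfiability
and finite satisfiability for UNFP are 2ExpTime-complete, and the same holds for
guarded negation fixpoint logic GNFP~\cite{BCS15}. In both logics, fixpoints are
not allowed to have first-order parameters, which are needed to express loops and
transitive closures. Benedikt, Bourhis and Vanden Boom~\cite{BBV16} lifted this
restriction. They obtained a logic \gnup{} that is decidable on arbitrary
structures. Several of its fragments are 2ExpTime-complete on arbitrary
structures: PDL with intersection and converse (ICPDL)~\cite{GLL09}, unary
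negation with regular path expressions~\cite{JLMS18}, and the transitive closure
logics UNTC and GNTC~\cite{FF26,FFN26}.

On finite structures only special cases were known. They include unary negation
with transitive relations~\cite{DK19} and the entailment of conjunctive regular
path queries by $\mathcal{ALC}$ ontologies~\cite{GGIM22}; see also the result of
Gutowski discussed in~\cite{BS26}. The closest work is the recent paper of
Bednarczyk and Swoboda~\cite{BS26}. It proves ExpTime-completeness for PDL with
loops and converse, provided that every negated non-atomic loop has the form
$\mathrm{loop}(\pi^+)$.

In this paper we show that finite satisfiability is decidable for the whole of
\gnup{} (Theorem~\ref{thm-main}). In particular, the decidability theorem
of~\cite{CS13} holds for fixpoints with arbitrary parameters. No elementary bound
is possible in this generality. For the extension of GNFP with transitive
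closure, which contains UNFP and all the fragments listed above, we prove
2ExpTime-completeness (Theorem~\ref{thm-tc}). For PDL with loops and converse we
prove ExpTime-completeness without the restriction of~\cite{BS26}
(Theorem~\ref{thm-loop}).

Our starting point is that a transition of a path automaton which lies on a
cycle in a finite graph can be undone, in every finite cover of the graph, by
going around the cycle. We therefore add the reverses of such transitions
explicitly. After that, a suitable finite cover contains no pattern of paths
beyond those found in the tree unraveling. Reversing transitions on cycles is how
one computes closures of rational sets in the profinite topology of a free
group~\cite{PR91,RZ93,Ste01}. The transfer of patterns to the tree goes back to
Ash~\cite{Ash91} and to Herwig and Lascar~\cite{HL00}, and we derive the form we
need from a theorem of Otto~\cite{Otto24}. General fixpoints require two more
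steps. We reduce them to paths by labeling edges with types of finite structures,
and we handle their alternation by a Ramsey argument.

\medskip
\textbf{Outline of the paper.}
Section~\ref{sec-prelim} defines the logics and states the results that we
import. Section~\ref{sec-aut} translates formulas into automata on graphs, and
Section~\ref{sec-lift} constructs the covers. Section~\ref{sec-tc} treats
transitive closure and loops. Section~\ref{sec-general}, which does not depend on
it, treats arbitrary parameters. Section~\ref{sec-disc} discusses consequences
and what remains open.

\section{Preliminaries}\label{sec-prelim}

Schemas are finite and relational, and structures are non-empty. We assume
familiarity with least fixpoint logic, monadic second-order logic (MSO), Datalog
and parity games. In all games, a player who cannot move loses, and Eloise wins
an infinite play if the least priority seen infinitely often is even.

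\subsection{Fixpoints with parameters}

The formulas of \gnup{} are given by the grammar
\[
\phi ::= \alpha \mid X(\bar y)\mid \phi\land\phi\mid\phi\lor\phi\mid
\exists x\,\phi\mid \alpha\land\neg\phi\mid
[\LFP_{X,\bar x}\ \gamma(\bar x)\land\phi](\bar y).
\]
Here $\alpha$ is a relational atom or an equality. In $\alpha\land\neg\phi$ it
must contain all free variables of $\phi$. A \emph{guard} $\gamma(\bar x)$ is a
disjunction of formulas $\exists\bar z\,\alpha$, each with exactly the free
variables $\bar x$. The variable $X$ occurs only positively in its body. It comes
with a set of \emph{parameters}, which are first-order variables distinct from
$\bar x$ and not quantified in the body. The free variables of the body are among
$\bar x$ and the parameters. The parameters count as free variables of the
fixpoint formula and of each atom $X(\bar y)$, so a negation above $X(\bar y)$
has to guard them.

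Allowing only guards of the form $x=x$, which we then leave out, gives UNFP with
parameters. Forbidding parameters gives GNFP, and doing both gives UNFP.

Suppose that $\phi$ has no free fixpoint variable and no free variable besides
$\bar x\bar y$. The \emph{transitive closure}
$[\TC_{\bar x,\bar y}\ \gamma(\bar x)\land\gamma'(\bar y)\land\phi](\bar s,\bar t)$
abbreviates the formula
\[
[\LFP_{Y,\bar y}\ \gamma'(\bar y)\land\exists\bar x\,
(\gamma(\bar x)\land\phi\land(\bar x=\bar s\lor Y(\bar x)))](\bar t),
\]
whose parameters are $\bar s$. We write \gntc{} for the fragment in which all
other fixpoints are free of parameters.

\begin{example}
Write $\mathrm{cyc}(x,X)$ for
$[\LFP_{Y,y}\ \neg X(y)\land(R(x,y)\lor\exists z(Y(z)\land R(z,y)))](x)$.
This formula has the parameter $x$, and it says that $x$ lies on an $R$-cycle
that avoids $X$. The formula
\[
[\LFP_{X,x}\ \neg\exists y(S(x,y)\land\neg X(y))\land
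(P(x)\lor\neg\mathrm{cyc}(x,X))](v)
\]
belongs to UNFP with parameters. It inspects a different family of cycles at each
stage of the outer fixpoint. Such formulas lie outside \gntc{}, and they are the
reason for the Ramsey argument in Section~\ref{sec-general}.
\end{example}

\subsection{Graphs, covers and automata}

A \emph{graph} is a connected undirected multigraph, possibly with loops. Each
edge consists of two opposite \emph{darts} $e$ and $\bar e$. Vertices and darts
carry sets of propositions. We also view a graph as a Kripke structure, in which
$P(u,v)$ holds if some dart from $u$ to $v$ carries $P$. A \emph{cover} of $G$ is
a graph $K$ with a label-preserving map onto $G$ that is bijective on the darts
leaving each vertex. The universal cover of $G$ is a tree $T$, which also covers
$K$. Preimages under a fixed covering map $T\to K$ are called \emph{lifts}.

An \emph{ordinary automaton} is a two-way alternating parity automaton on graphs.
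Its transitions stay at a vertex or follow a dart. They may test a Boolean
combination of the propositions of the vertex, or of the dart, its reverse and
its endpoints. Acceptance from some vertex is invariant under covers. After
subdividing edges, such automata are equation systems of the two-way
$\mu$-calculus.

\begin{theorem}[Boja\'nczyk~\cite{Boj02}]\label{thm-boj}
Whether an ordinary automaton accepts some finite graph can be decided in
exponential time.
\end{theorem}

Let $K$ be a cover of $G$ and let $F$ be a set of edges of $G$. The \emph{coset}
$[x]_F$ is the set of vertices of $K$ reachable from $x$ by a walk whose edges
lie over $F$. A \emph{coset cycle} of length $\ell\geq2$ is a sequence
$(x_i,F_i)$, indexed modulo $\ell$, such that for all $i$
\[
x_{i+1}\in[x_i]_{F_i}\qquad\text{and}\qquad
[x_i]_{F_{i-1}\cap F_i}\cap[x_{i+1}]_{F_i\cap F_{i+1}}=\emptyset .
\]

\begin{theorem}[Otto~\cite{Otto24}]\label{thm-otto}
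For every $N$, every finite graph has a finite cover without coset cycles of
length at most $N$.
\end{theorem}

In~\cite{Otto24} this is stated as the existence of finite $N$-acyclic groupoids
over a given finite multigraph. The cover is a component of the Cayley graph of
the groupoid.

\section{From formulas to automata}\label{sec-aut}

In this section we translate a sentence into an automaton that runs on graphs of
tuples. Similar graphs are used in~\cite{CS13,BB12}. The positive parts of the
sentence become local moves. The negative parts remain as non-local tests, which
the rest of the paper removes.

\subsection{Query automata}

A \emph{query} is a negation-free formula over the Kripke structure of a graph,
built from atoms using $\land$, $\lor$, $\exists$ and simultaneous monadic least
fixpoints with parameters. Queries are preserved under homomorphisms.

A \emph{query automaton} has a finite set of states with priorities in
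$\{1,\dots,d\}$, where $d$ is even, and an initial state $s_0$. An
\emph{existential} state has a set of moves $(t,s')$, where $t$ is a set of
propositions and $s'$ is a state. A \emph{universal} state $s$ has a query
$q_s(x)$, which may use an extra unary symbol $Z_{s'}$ for each state $s'$. On a
graph, the automaton defines a parity game with positions $(v,s)$.
\begin{itemize}
\item If $s$ is existential, Eloise picks a move $(t,s')$ and a dart from $v$ to
some $v'$, such that each proposition of $t$ holds on the dart or at $v'$. The
next position is $(v',s')$.
\item If $s$ is universal, Eloise picks a set $W$ of positions such that $q_s(v)$
is false when each $Z_{s'}$ denotes $\{w\mid (w,s')\notin W\}$. Abelard picks the
next position in $W$.
\end{itemize}
The graph is accepted if Eloise wins from $(v,s_0)$ for some $v$. For instance,
the query $Z_{s_1}(x)\lor Z_{s_2}(x)$ acts as a conjunction of two states, and
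$\exists y\,Z_s(y)$ requires a win from $s$ at every vertex. A universal state
whose query is false is denoted by $\top$.

\subsection{Coding structures by graphs}

Let the variables of a sentence $\phi$ be among $x_1,\dots,x_k$, where $k\geq2$
also bounds the arities. We assume that no variable is bound again within its own
scope. We use a vertex proposition $P_R$ for each relation symbol $R$, and dart
propositions $P_{ij}$ for $i,j\leq k$.

A \emph{slot} of a graph $K$ is a pair $(u,i)$ of a vertex and an index
$i\leq k$. Let $\approx$ be the least equivalence on slots such that
$(u,i)\approx(v,j)$ whenever a dart from $u$ to $v$ carries $P_{ij}$. There is a
query $E_{ij}(u,v)$ expressing $(u,i)\approx(v,j)$. The structure $M_K$ has the
classes $[u,i]$ as its elements, and it has a fact $R([u,1],\dots,[u,r])$ for
each vertex $u$ that carries $P_R$. A vertex $u$ \emph{represents} the assignment
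$x_i\mapsto[u,i]$.

We call $K$ \emph{closed} if, for every vertex $u$ and every map $f$ from
$\{1,\dots,k\}$ to itself, some dart leaving $u$ carries all $P_{f(j)j}$. In a
closed graph, every element has the form $[u,1]$, and every tuple that satisfies
a guard occurs at some vertex in any prescribed slots.

Conversely, given $M$, let $G_M$ have vertex set $M^k$ and an edge between any
two vertices, including a loop at each. A dart from $\bar a$ to $\bar b$ carries
$P_{ij}$ if $a_i=b_j$, and $\bar a$ carries $P_R$ if $R(a_1,\dots,a_r)$ holds.
Then $G_M$ is closed and codes $M$.

A negation-free formula $\psi$ with guarded fixpoints translates into a query
$\psi^\circ$, in which a vertex $u$ stands for $[u,1]$. Write $\rep(w,\bar y)$
for $\bigwedge_j E_{j1}(w,y_j)$. The translation commutes with $\land$, $\lor$
and $\exists$, and
\begin{align*}
(x=y)^\circ&=E_{11}(x,y),\\
R(\bar y)^\circ&=\exists w\,(P_R(w)\land\rep(w,\bar y)),\qquad
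X(\bar y)^\circ=\exists w\,(X(w)\land\rep(w,\bar y)),\\
[\LFP_{X,\bar x}\,\psi](\bar y)^\circ&=\exists w\,\big(\rep(w,\bar y)\land
[\LFP_{X,w}\ \exists\bar x(\rep(w,\bar x)\land\psi^\circ)](w)\big).
\end{align*}
Simultaneous fixpoints are treated in the same way. On a closed graph $K$, the
query $\psi^\circ$ expresses that $\psi$ holds in $M_K$, because all tuples in a
guarded fixpoint are represented.

\subsection{The automaton of a sentence}

\begin{prop}\label{prop-aut}
From a \gnup{} sentence $\phi$ one can compute a query automaton $\A_\phi$ that
accepts some finite graph if and only if $\phi$ has a finite model.
\end{prop}

\begin{proof}
We use the evaluation game for least fixpoint logic~\cite{Gra07}. A position is a
subformula with an assignment to its free variables, parameters included. A
subformula is positive or negative according to the parity of the number of
negations above it. At positive subformulas Eloise resolves $\lor$ and $\exists$,
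Abelard resolves $\land$, and true atoms are won by Eloise. At negative ones the
roles are exchanged. An atom $X(\bar y)$, like the fixpoint formula binding $X$,
leads to the body of $X$. These positions have a priority that is odd if the
fixpoint is positive and even otherwise, and smaller than the priorities of the
variables bound in the body. All other positions have priority $d$.

A \emph{phase} is a maximal part of a play that stays in negative subformulas.
Eloise wins a play that ends in an infinite phase. A finite phase ends at an
atom, or it \emph{exits} from a negative $\alpha\land\neg\chi$ to the positive
formula $\chi$. Introduce a relation symbol $Z_{\chi,c}$, on the free variables
of $\chi$, for each such $\chi$ and each priority $c$. For negative $\psi$,
consider the following statement:
\begin{quote}
Abelard can force the phase starting at $\psi$ to end at a true atom, or to exit
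to some $\chi$ with an assignment in $Z_{\chi,c}$, where $c$ is the least
priority seen in the phase.
\end{quote}
It is expressed by a negation-free formula $\hat\psi$ with simultaneous guarded
fixpoints. To obtain it, cut $\psi$ at its outermost negations, substitute for
each remaining free fixpoint variable its defining fixpoint, and repeat. Then
replace each fixpoint variable by $d$ copies that record the least priority seen
so far, and replace each cut-off $\neg\chi$ by the appropriate $Z_{\chi,c}$.

The automaton has a state for each positive subformula, with the priority of that
subformula. It imitates the game on the assignment represented by the current
vertex. Conjunctions are universal states as described above. For $\lor$, for
$\exists x_i$ and for fixpoints, Eloise follows a dart whose propositions
$P_{ij}$ copy the required slots. For $R(x_{i_1},\dots,x_{i_r})$ she follows a
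dart carrying all $P_{i_jj}$ to a vertex carrying $P_R$, and enters $\top$. For
$x_i=x_j$ she follows a dart carrying $P_{i1}$ and $P_{j1}$, and enters $\top$.

The second conjunct of a positive $\alpha\land\neg\psi$ is a universal state with
the query
\[
q(x)=\exists\bar y\,\Big(\hat\psi^\circ\land
\bigwedge_{x_j\in\bar y}E_{j1}(x,x_j)\Big),
\]
where $\bar y$ lists the free variables of $\psi$. In $\hat\psi^\circ$, an atom
$Z_{\chi,c}$ is translated as
$\exists w\,(Z_{(\chi,c)}(w)\land\bigwedge_j E_{j1}(w,x_j))$, with $x_j$ ranging
over the free variables of $\chi$. The state $(\chi,c)$ has priority $c$ and
passes to $\chi$ at the same vertex. Finally, the initial state requires a win
from $\phi$ and checks the $k^k$ closure conditions at all vertices.

Suppose that $M\models\phi$. On $G_M$, Eloise copies a winning strategy of the
evaluation game. At the start of a phase she lets $W$ consist of all
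$(\bar b,(\chi,c))$ such that some phase consistent with her strategy has least
priority $c$ and exits to $\chi$ with the assignment represented by $\bar b$. The
query is then false, since Abelard cannot force any other exit or a true atom.
Every resulting play comes from a play that she wins, so $G_M$ is accepted.

Conversely, let $K$ be accepted. Then $K$ is closed. Suppose that Abelard had a
winning strategy in the evaluation game on $M_K$, and play it against Eloise's
winning strategy on $K$. At positive subformulas the moves translate directly. At
the start of a phase, his strategy forces a true atom or an exit whose guard is
true. Every such exit is represented by a vertex. If none of them were
represented in Eloise's set $W$, the query would be true. So he can pick one in
$W$, and both plays continue from there. The two plays have the same winner,
which is a contradiction. Hence $M_K\models\phi$.
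\end{proof}

\begin{lemma}\label{lem-small}
For $\phi\in\gntc$, the automaton $\A_\phi$ can be computed in exponential time
and chosen so that $k$ is polynomial in $|\phi|$ and each query is a disjunction
of formulas of polynomial size. These formulas are built using $\land$, $\lor$
and $\exists$ from unary atoms, the $E_{ij}$, and transitive closures $\beta^+$
of formulas $\beta(x,y)$ of the same kind that contain no symbol $Z_s$.
\end{lemma}

\begin{proof}
Consider a maximal subformula inside a transitive closure that is a guarded
negation or a parameter-free fixpoint. It has no free fixpoint variable, and it
holds only of guarded tuples. We can therefore name it by a fresh relation
symbol, and state the two defining implications as guarded sentences. Doing this
from the inside out has polynomial cost.

Next, rewrite the body $(\bigvee_i\exists\bar z\,\alpha_i)\land\psi$ of each
parameter-free fixpoint as
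$\bigvee_i\exists\bar z\,(\alpha_i\land\neg(\alpha_i\land\neg\psi))$, sharing the
copies of $\psi$. A phase now ends directly after entering such a body. Hence
$\hat\psi$ needs no recursion other than its transitive closures, which contain
no exits. A transitive closure of $\psi(\bar x,\bar y)$ applied to
$(\bar s,\bar t)$ is translated as
$\exists ww'(\rep(w,\bar s)\land\beta^+(w,w')\land\rep(w',\bar t))$, where
$\beta(w,w')=\exists\bar x\bar y\,(\rep(w,\bar x)\land\psi^\circ\land\rep(w',\bar y))$.
\end{proof}

\section{Lifting paths to trees}\label{sec-lift}

We now construct finite covers in which small patterns of paths behave as in the
universal cover.

\begin{definition}
A \emph{diagram} $D$ over a graph $G$, with a finite state set $Q$, is a directed
graph on $V(G)\times Q$ with two kinds of arcs. A \emph{stay} goes from $(u,p)$
to $(u,p')$. A \emph{move} goes from $(u,p)$ to $(v,p')$ along a specified dart
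$e$ from $u$ to $v$. An arc is \emph{two-way} if $D$ also contains the opposite
stay, or the opposite move along $\bar e$, and \emph{one-way} otherwise. The
diagram is \emph{reversible} if every arc on a directed cycle is two-way.
\end{definition}

The diagram $D$ pulls back to a diagram $D_K$ over any cover $K$. The \emph{path
atom} $D_{pp'}(x,y)$ holds in $K$ if $D_K$ has a directed path from $(x,p)$ to
$(y,p')$. Path atoms are preserved by covering maps. Statements closely related
to the next lemma appear in~\cite{ABO25}.

\begin{lemma}\label{lem-lift}
Let $D$ be a reversible diagram over a finite graph $G$, and let
$n\in\mathbb N$. There is a finite cover $K$ of $G$ with the following property.
Whenever a tuple of at most $n$ vertices of $K$ satisfies a conjunction of at
most $n$ path atoms, some lift of this tuple to $T$ satisfies the same
conjunction.
\end{lemma}

We call such a cover \emph{$n$-faithful} for $D$. Taking the disjoint union of
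the state sets, we obtain one cover that is $n$-faithful for finitely many
reversible diagrams.

\begin{proof}
\emph{Step 1: undirected paths.} A one-way arc joins different strongly connected
components of $D$. Hence a path in any $D_K$ contains fewer one-way arcs than $D$
has nodes. Let $U$ be the undirected graph formed by the two-way arcs of $D$,
together with a separate copy, on two new nodes, of each one-way arc. Cut the
paths witnessing the conjunction at their one-way arcs. This leaves statements
of the form ``$(x,a)$ and $(y,b)$ are connected in the pullback of $U$'', and it
suffices to lift these. The number of statements plus the number of vertices
involved is bounded by some $N\geq3$ that depends only on $D$ and $n$.

\emph{Step 2: subgraphs.} Contract the stays of $U$, and repeatedly identify two
darts with the same source and the same image in $G$. This does not affect
connectivity in any pullback. Each component of $U$ is now an immersion into $G$.
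By Hall's theorem in the form given by Stallings~\cite{Sta83}, it is a subgraph
of a finite cover of $G$. Let $G_1$ be a finite regular cover of $G$ that covers
all of these. If $G_0$ is one of them, then by regularity every component of the
fiber product $G_0\times_G G_1$ maps isomorphically onto $G_1$. So every
component of the pullback $U_{G_1}$ embeds into $G_1$.

It follows that in any cover of $G_1$, the nodes $(x,a)$ and $(y,b)$ are
connected if and only if they lie over the same component of $U_{G_1}$ and
$y\in[x]_F$, where $F$ is the edge set of that component. The first condition is
preserved by lifts. So it suffices to lift the statements $y\in[x]_F$.

\emph{Step 3: cosets.} Let $K$ be a finite cover of $G_1$ without coset cycles of
length at most $N$ (Theorem~\ref{thm-otto}). As there are no cycles of length
two, $[x]_F\cap[x]_{F'}=[x]_{F\cap F'}$. Thus non-empty intersections of cosets
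are cosets.

Take a cyclic sequence of cosets $c_1,\dots,c_\ell$, with $3\leq\ell\leq N$, in
which consecutive cosets meet. Points $x_i\in c_{i-1}\cap c_i$ do not form a
coset cycle, so $c_{i-1}\cap c_i\cap c_{i+1}\neq\emptyset$ for some $i$. For
$\ell=3$, this says that three pairwise intersecting cosets have a common point.
The same follows for any finite number of cosets, by replacing two of them with
their intersection. For $\ell\geq4$, it provides a chord.

Let $\mathcal C$ consist of the cosets in our statements, each with its edge set,
and of the singletons $[x]_\emptyset$ for the vertices involved. Its intersection
graph is chordal. So the maximal cliques can be arranged in a tree in which the
cliques containing any given coset form a subtree. For each maximal clique $t$,
choose a vertex $y_t$ common to its cosets. For adjacent $t$ and $t'$, join $y_t$
to $y_{t'}$ by a walk over the intersection of the edge sets of their shared
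cosets, or by any walk if they share none. Lift this tree of walks to $T$.

Each vertex $x$ involved equals $y_t$ for the maximal clique $t$ containing
$[x]_\emptyset$, and we lift $x$ as $y_t$ was lifted. If $x$ and $y$ lie in a
coset of $\mathcal C$ with edge set $F$, this coset belongs to all the cliques
between theirs. So their lifts are joined by a walk over $F$.
\end{proof}

\section{Transitive closure}\label{sec-tc}

In this section we reduce finite satisfiability for \gntc{} to
Theorem~\ref{thm-boj}, with a single exponential blow-up. For each transitive
closure we guess a diagram. A diagram with state set $Q$ is described by $|Q|^2$
vertex propositions for its stays and $|Q|^2$ dart propositions for its moves.

A diagram is \emph{normal} if it is reversible, its stays at each vertex form a
reflexive and transitive relation, and a move along $e$ followed by a stay and a
move along $\bar e$ always composes to a stay. In the tree $T$, any path of a
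normal diagram can be shortened to one that alternates stays with moves along the
geodesic between its ends.

Any set of arcs over $G$ has a \emph{completion}. This is the diagram that
contains every stay and every move whose target is reachable from its source by
the given arcs. The completion is normal, and it has the same reachability
relation as the given arcs.

\subsection{Evaluating conjunctions along a tree}

The following construction is a variant of the product constructions
of~\cite{GLL09,FF26}. Let $\xi$ be a conjunction of unary atoms and of path atoms
in normal diagrams, with variable set $V$. A path atom \emph{leaves} a set
$S\subseteq V$ if only its first variable is in $S$, and \emph{enters} $S$ if only
its second variable is. A \emph{cut} consists of a set $S$ and a state for each
atom that leaves or enters $S$. We derive cuts at vertices, along with an
assignment to $S$, by three rules.
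\begin{enumerate}
\item[(R1)] \emph{Introduction.} Suppose that the unary atoms on a variable $u$
hold at $t$, and that each path atom from $u$ to $u$ is witnessed by a stay at
$t$. Derive at $t$, with $u\mapsto t$, the cut on $\{u\}$ that gives leaving
atoms their initial state and entering atoms their final state.
\item[(R2)] \emph{Transport.} From a cut at $t$, derive a cut on the same set at
$t$ by following a stay forwards for each leaving atom and backwards for each
entering atom. Likewise, derive a cut at the other end of a dart $e$ by following
moves forwards along $e$ for leaving atoms, and following moves along $\bar e$
backwards for entering atoms.
\item[(R3)] \emph{Merging.} From two cuts at $t$ on disjoint sets that agree on
the atoms between them, derive the cut on the union.
\end{enumerate}

\begin{lemma}\label{lem-cut}
In any cover of $G$, if the cut on $V$ is derivable with assignment $g$, then $g$
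satisfies $\xi$. Conversely, if $g$ satisfies $\xi$ in $T$ and $y\in V$, then the
cut on $V$ is derivable with assignment $g$, in such a way that $y$ is introduced
and merged last.
\end{lemma}

\begin{proof}
The first statement follows from an invariant. If a cut on $S$ is derived at $t$,
then the atoms inside $S$ hold. Moreover, each leaving atom has a path from its
start to $t$, and each entering atom has a path from $t$ to its end, in the state
given by the cut.

For the converse, root $T$ at $g(y)$. For each atom fix a path that alternates
stays with moves along a geodesic. Let $S_t$ be the set of variables other than
$y$ that are mapped to $t$ or below. Going upwards, for each non-root $t$ with
$S_t\neq\emptyset$ we derive the cut on $S_t$ whose states are those in which the
paths cross the edge above $t$.

At $t$ we have the cuts transported from the children and the cuts introduced at
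$t$. Each path through $t$ has one stay at $t$, which links two of these cuts, or
links one of them to the edge above. Apply each such stay to one cut by (R2), and
merge. At the root do the same, leaving $y$ until the end.
\end{proof}

\subsection{The reduction}

Let $\A_\phi$ be as in Lemma~\ref{lem-small}. We associate diagrams with the
recursive subformulas of its queries, from the inside out. Each diagram has a set
of \emph{prescribed} arcs.

For the $E_{ij}$ the states are $1,\dots,k$. If a dart carries $P_{ij}$, we
prescribe the move from $i$ to $j$ along it and the opposite move. The formula
$E_{ij}$ is replaced by the path atom from $i$ to $j$.

For $\beta^+$, replace the recursive subformulas of $\beta(x,y)$ by their path
atoms, and write the result as a disjunction of existentially quantified
conjunctions. For each cut of these conjunctions that contains neither $x$ nor
$y$, introduce a vertex proposition. The states of the new diagram are the cuts
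that contain $x$ but not $y$, and two further states $\iota$ and $f$. We
prescribe:
\begin{itemize}
\item a stay from $\iota$ to the cut introducing $x$, wherever (R1) applies;
\item the stays and moves given by (R2);
\item a stay from a cut to its merge with a cut whose proposition holds at the
vertex;
\item a stay from a cut to $f$, wherever introducing $y$ and merging gives the cut
on all variables, and a stay from $f$ to $\iota$ everywhere.
\end{itemize}
The formula $\beta^+$ is replaced by the path atom from $\iota$ to $f$.

An expansion of a finite graph by all these propositions is \emph{valid} if each
diagram is normal and contains its prescribed arcs, and the cut propositions are
closed under (R1)--(R3). An ordinary automaton can check validity. Indeed, all
conditions other than reversibility concern a single vertex or edge. On a finite
graph, reversibility says that no path contains infinitely many one-way arcs.

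Finally, replace the recursive subformulas of each query $q_s(x)$ by path atoms,
and write it as a disjunction of existentially quantified conjunctions. Let
$q_s^\flat(x)$ say that, for one of the conjunctions, the cut on all variables is
derivable with $x$ introduced and merged last.

\begin{lemma}\label{lem-flat}
\begin{enumerate}
\item Every finite graph has a valid expansion in which each $q_s^\flat$ implies
$q_s$, for all values of the symbols $Z_{s'}$.
\item Every finite valid graph has a finite cover in which each $q_s$ implies
$q_s^\flat$, for all values of the symbols $Z_{s'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) From the inside out, let the cut propositions hold exactly where the cuts are
derivable, and let each diagram be the completion of its prescribed arcs. A path
of prescribed arcs from $\iota$ to $f$ splits into derivations of cuts on all
variables. By induction and Lemma~\ref{lem-cut}, each of them witnesses one step
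of $\beta$. So each path atom implies the formula it replaces. One more
application of Lemma~\ref{lem-cut} gives the statement.

(2) Take a cover $K$ that is $n$-faithful for all the diagrams, where $n$ bounds
the sizes of all the conjunctions. We show by induction that, in $K$, each
recursive subformula implies its path atom. This is clear for $E_{ij}$.

If $\beta(x,y)$ holds in $K$, then by induction one of its conjunctions is
satisfied in $K$. Lift the assignment to $T$, take the derivation provided by
Lemma~\ref{lem-cut}, and project it to $K$. The branch that starts with the
introduction of $x$ follows prescribed arcs, because the side derivations contain
neither $x$ nor $y$ and are recorded by the cut propositions. We obtain a path
from $(x,\iota)$ to $(y,f)$, and the stays from $f$ to $\iota$ account for the
closure.

The same lifting argument, with the sets $Z_{s'}$ pulled back from $K$ to $T$,
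shows that $q_s$ implies $q_s^\flat$.
\end{proof}

\begin{theorem}\label{thm-tc}
Finite satisfiability for \gntc{} is \textup{2ExpTime}-complete.
\end{theorem}

\begin{proof}
The lower bound holds already for the first-order fragment of UNFP~\cite{CS13}.

For the upper bound, replace each $q_s$ by $q_s^\flat$ in $\A_\phi$. Since the
rules are local, the result is equivalent to an ordinary automaton with a new
state, of priority $d$, for each cut. Abelard tries to derive the cut by choosing
a last rule. Eloise chooses a premise, or a side condition to refute. If this
condition is an atom $Z_{s'}$, the play continues in state $s'$. Let $\B$ be the
conjunction of this automaton with the test for validity.

If $\A_\phi$ accepts a finite graph, then $\B$ accepts the expansion given by
Lemma~\ref{lem-flat}(1). If $\B$ accepts a finite graph, then it accepts the
cover given by Lemma~\ref{lem-flat}(2), and so does $\A_\phi$. By
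Proposition~\ref{prop-aut}, $\B$ accepts a finite graph if and only if $\phi$ has
a finite model.

It remains to bound the size of $\B$. Suppose that $\beta$ has size $m$ when its
recursive subformulas are counted as atoms, and that the diagrams of these atoms
have $n_1,\dots,n_r$ states. There are at most $2^m$ conjunctions, and each atom
occurs at most once in each of them. So there are at most
$2^{O(m)}n_1\cdots n_r$ cuts. The logarithms of these bounds add up along the
syntax tree. Hence a formula of size $n$ gives rise to $2^{O(n\log k)}$ states
and propositions, and to polynomially many rules in this number. Thus $\B$ has
exponential size, and Theorem~\ref{thm-boj} applies.
\end{proof}

\subsection{Loops}

In PDL with loops and converse, programs are regular expressions over binary
relations, their converses and tests. The formula $\mathrm{loop}(\pi)$ holds at
an element if some $\pi$-path leads from the element back to itself.

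\begin{theorem}\label{thm-loop}
Finite satisfiability for PDL with loops and converse is
\textup{ExpTime}-complete.
\end{theorem}

\begin{proof}
The lower bound is that of PDL~\cite{FL79}. For the upper bound, name each
subformula and its negation by unary predicates $A$ and $\bar A$, and turn
programs into word automata whose tests are names. We must find a finite
structure in which some element satisfies the name of the input, and every
element satisfies
\[
A\lor\bar A,\qquad\neg(A\land\bar A),\qquad\bar A\lor\delta,\qquad A\lor\neg\delta
\]
for each name $A$ and its definition $\delta$. Here $\delta$ is a conjunction or
disjunction of names, or $\langle N\rangle\top$, or $\mathrm{loop}(N)$, for a
word automaton $N$. In the Boolean case, $\neg\delta$ is a positive combination
of names.

We code structures as in Section~\ref{sec-aut}, with $k=3$. Eloise verifies the
positive conditions using polynomially many states. To follow $N$, she keeps the
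starting element in the first slot and the current element in the second, and she
uses states of odd priority.

For the negative occurrences of $N$ we use a diagram with states $(p,i)$, where
$p$ is a state of $N$ and $i\leq3$. We prescribe the arcs of the $E_{ij}$ on the
second component. For a transition from $p$ to $p'$ that reads $R$, we prescribe
a stay from $(p,1)$ to $(p',2)$ at the vertices carrying $P_R$. For the converse
of $R$ the stay goes from $(p,2)$ to $(p',1)$, and for a test it goes from
$(p,1)$ to $(p',1)$. Paths of prescribed arcs over $K$ describe exactly the runs
of $N$ in $M_K$.

Every query is now a disjunction of conjunctions with boundedly many variables
and path atoms, and all diagrams have polynomially many states.
Lemma~\ref{lem-flat} and the construction of $\B$ apply unchanged, and $\B$ has
polynomial size.
\end{proof}

\section{Arbitrary parameters}\label{sec-general}

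We now decide whether an arbitrary query automaton $\A$ accepts a finite graph.
We first describe certificates for the failure of queries on a finite cover. We
then combine a chain of such certificates with a progress measure. Finally, we
decide whether a graph annotated in this way exists.

\subsection{Certificates}

Nested least fixpoints without negation can be merged into a simultaneous one by
turning parameters into arguments. So the queries of $\A$ are defined by a single
Datalog program $\Pi$, with a predicate for each subformula. We count the input
relations, including the $Z_s$, among the predicates, and we add dummy arguments
so that all arities are positive. Each predicate is preserved under
homomorphisms. It is also effectively definable in MSO, since the original
fixpoints are monadic. Let $w$ bound the number of variables in a rule, and let
$r$ bound the arities.

A \emph{gadget} is a finite Kripke structure with two marked elements, which may
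coincide. We write $C\oplus A$ for the result of gluing two gadgets along their
marks. Define $A\below B$ if
\[
C\oplus A\models\psi(\bar c)\quad\text{implies}\quad C\oplus B\models\psi(\bar c)
\]
for every gadget $C$, every tuple $\bar c$ in $C$ and every predicate $\psi$. Let
$\Gamma$ be the partial order of equivalence classes of this preorder. Classes of
this kind are used to study queries definable in both Datalog and MSO
in~\cite{BKR21}.

A homomorphism from $A$ to $B$ that preserves the marks implies $A\below B$. We
use three operations. The product $AB$ glues the second mark of $A$ to the first
mark of $B$ and keeps the outer marks. The converse $A^-$ exchanges the marks.
Finally, $A^\bullet$ puts both marks on the first one. All three are monotone,
because the rest of a composite gadget can be absorbed into $C$.

\begin{lemma}\label{lem-gamma}
The set $\Gamma$ is finite. It can be computed, together with its order, its
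operations and a representative of each class.
\end{lemma}

\begin{proof}
We use two standard facts~\cite{CE12}. The MSO type of given rank of
$(C\oplus A,\bar c)$ is determined by the types of $(C,\bar c)$ and $A$. And one
can compute representatives of all MSO types of given rank that are realized
within a given tree-width. The first fact shows that $\Gamma$ is finite.

Call a gadget \emph{narrow} if it has a tree decomposition whose bags have size at
most $w+2$ and all contain the marks. Suppose that
$C\oplus A\models\psi(\bar c)$. Unfold a derivation of this fact into a structure
that maps to $C\oplus A$ and has a tree decomposition with bags of size at most
$w$. Divide its facts between $C$ and $A$, and replace the preimages of the marks
by the marks themselves. This gives narrow gadgets $C'$ and $A'$, with
homomorphisms to $C$ and $A$, such that $C'\oplus A'\models\psi(\bar c')$ for a
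tuple $\bar c'$ over $\bar c$.

Consequently, it suffices to test $\below$ on narrow $(C,\bar c)$, and on only one
of each type. This is a finite computable list of tests. Moreover, every $A$ is
equivalent to a narrow gadget, obtained by gluing along the marks one $A'$ for
each test that $A$ passes. So the narrow representatives exhaust $\Gamma$.
\end{proof}

In this subsection the $Z_s$ are treated as vertex propositions of the graph.

\begin{definition}
A \emph{certificate} on a finite graph $G$ assigns a class $\lambda(v)\in\Gamma$
to each vertex and a class $\lambda(e)\in\Gamma$ to each dart, subject to the
following conditions.
\begin{enumerate}
\item[(C1)] We have $\lambda(v)=\lambda(v)^\bullet$ and
$\lambda(\bar e)=\lambda(e)^-$. The one-point gadget with the propositions of $v$
is below $\lambda(v)$. The two-point gadget with the propositions of $e$, from
the first mark to the second, is below $\lambda(e)$.
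\item[(C2)] For each dart $e$ from $u$ to $v$, we have
$\lambda(u)(\lambda(e)\lambda(v))^\bullet\below\lambda(u)$.
\item[(C3)] The following diagram $D^\lambda$ is reversible. Its state set is
$\Gamma$, and it has a move from $(u,A)$ to $(v,B)$ along $e$ whenever
$B\below A\lambda(e)\lambda(v)$.
\end{enumerate}
We represent $\lambda(v)$ by a gadget whose marks coincide. The certificate
\emph{refutes} a query $q(x)$ of $\A$ at $v$ if $q$ is false at the mark of
$\lambda(v)$.
\end{definition}

\begin{lemma}\label{lem-canon}
Every finite graph $G$ has a certificate $\lambda_G$ that refutes each query
wherever it is false in $G$. Removing propositions from $G$ can only decrease
$\lambda_G$.
\end{lemma}

\begin{proof}
Use $G$ itself as a gadget. Put $\lambda(v)=(G,v,v)$, and $\lambda(e)=(G,u,v)$ for
a dart $e$ from $u$ to $v$. Everything except (C3) follows from evident
homomorphisms.

Suppose that the move from $(u,A)$ to $(v,B)$ along $e$ lies on a cycle. The rest
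of the cycle gives $A\below BC$, where $C$ is the product of the gadgets along a
walk from $v$ to $u$. This product maps homomorphically to
$(G,v,u)=\lambda(\bar e)$. Hence
$A\below B\lambda(\bar e)\below B\lambda(\bar e)\lambda(u)$, which is the opposite
move.
\end{proof}

\begin{lemma}\label{lem-sound}
There is a number $n$, depending only on $\Pi$, with the following property. Let
$\lambda$ be a certificate on $G$, and let $K$ be $n$-faithful for $D^\lambda$.
If $\lambda$ refutes $q$ at $v$, then $q$ is false in $K$ at every vertex over
$v$.
\end{lemma}

\begin{proof}
For a finite subtree $P$ of $T$, let $P[\lambda]$ be obtained by attaching the
gadget $\lambda(v)$ at each vertex and replacing each edge by its gadget. The
\emph{weight} of a walk $v_0e_1v_1\dots e_mv_m$ is the product
$\lambda(v_0)\lambda(e_1)\lambda(v_1)\cdots\lambda(e_m)\lambda(v_m)$. A walk from
$u$ to $v$ of weight $A$ gives a path in the diagram from $(u,\lambda(u))$ to
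$(v,A)$. Conversely, such a path gives a walk of weight at least $A$.

For each predicate $\psi$ and each cover $H$ of $G$, define a relation $S^H_\psi$
as follows. It contains $\bar x$ if there are
\begin{itemize}
\item a tree $\Theta$ with at least two and at most $2r$ nodes, a tuple $\bar a$
of its nodes, and a map $g$ from its nodes to $H$ with $g(\bar a)=\bar x$, and
\item for each edge $(a,b)$ of $\Theta$, oriented arbitrarily, a class $A_{ab}$
and a path in $D^\lambda_H$ from $(g(a),\lambda(g(a)))$ to $(g(b),A_{ab})$,
\end{itemize}
such that $\psi(\bar a)$ holds when each edge of $\Theta$ is replaced by its
gadget $A_{ab}$. Membership is witnessed by boundedly many path atoms, and
$S^T_\psi$ projects into $S^K_\psi$.

\begin{claim}\label{claim-tree}
The following are equivalent:
\textup{(a)} $\bar x\in S^T_\psi$;
\textup{(b)} $P[\lambda]\models\psi(\bar x)$ for some finite subtree $P$
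containing $\bar x$;
\textup{(c)} $P[\lambda]\models\psi(\bar x)$ for the least such subtree.
\end{claim}

\begin{proof}
Assume (a), and enlarge each $A_{ab}$ to the weight of its walk. The resulting
structure maps homomorphically to $P[\lambda]$, where $P$ is the union of the
walks. This gives (b).

Condition (C2) allows us to delete any leaf of $P$ that is not in $\bar x$, while
preserving $\psi(\bar x)$. This gives (c) from (b).

The least subtree is a subdivision of a tree $\Theta$ with at most $2r$ nodes that
include $\bar x$. If it is a single vertex, let $\Theta$ be one edge standing for
the empty walk. Take for $A_{ab}$ the weights of the subdivided edges. Then
$P[\lambda]$ maps homomorphically to the structure built from $\Theta$, and (a)
follows.
\end{proof}

By (C1) and (b), the relations $S^T_\psi$ contain the input facts of $T$. They
are closed under the rules of $\Pi$, since the premises of a rule hold together
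in $P[\lambda]$ for a large enough $P$.

Let $n$ bound the number of vertices and path atoms needed to witness all the
premises of one rule. If the premises hold in $S^K$, then by faithfulness they
hold in $S^T$ for a lift of the assignment. The conclusion then holds in $S^T$,
and it projects to $S^K$. So $S^K$ is closed under the rules, and it contains the
input facts of $K$. Hence it contains the least solution of $\Pi$ on $K$.

If $q(x)$ holds in $K$, then $x\in S_q^K$, so some lift of $x$ is in $S_q^T$. By
(c), $q$ holds at the mark of $\lambda(v)$, where $v$ is the image of $x$ in $G$.
\end{proof}

\subsection{Alternation}

The sets $Z_s$ change in the course of a play, so one certificate is not enough.
We use one for each value of a progress measure.

Write $[a]=\{0,\dots,a-1\}$. A \emph{template} $\T(a,b)$ consists of two
lexicographically ordered sets. The set $\Lv$ of \emph{levels} is $[a]^d$ with an
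extra least element $\bot$. The set $\Ht$ of \emph{heights} consists of the
functions from $\Lv$ to $[b]$. We write $h|\theta$ for the restriction of a height
$h$ to the levels up to and including $\theta$.

Let $\mu$ be a partial map from the positions of $\A$ on a finite graph to
$[a]^d$. Let $p$ be a position in its domain, with priority $i$. A value in
$[a]^d$ is \emph{allowed} at $p$ if its prefix of length $i$ is at most that of
$\mu(p)$, and strictly smaller when $i$ is odd. The allowed values form an
initial segment. The map $\mu$ is a \emph{progress measure} if, at each position
$p$ of its domain, Eloise has a move that leads only to positions whose values
are defined and allowed at $p$. Eloise wins from a position if and only if it is
in the domain of some progress measure~\cite{Jur00}. By adding $1$ to all
components, we may assume that $(0,\dots,0)$ is allowed everywhere.

For $\theta\in\Lv$, let $G_\theta$ be the expansion of $G$ in which $Z_s$ holds at
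$v$ unless $\mu(v,s)$ is defined and at most $\theta$. As $\theta$ grows,
$G_\theta$ loses propositions.

\begin{definition}
An \emph{annotation} of a finite graph $G$ in a template consists of a partial map
$\mu$ as above, a family of labelings $(\lambda_\theta)_{\theta\in\Lv}$ that
decreases with $\theta$, and a height $h(\nu)$ for each $\nu\in V(G)\times\Gamma$.
It also specifies, for each universal position $p$ in the domain of $\mu$, a value
$\theta(p)$ allowed at $p$. We require the following.
\begin{enumerate}
\item[(A1)] Some position $(v,s_0)$ is in the domain of $\mu$. Each existential
position $p$ in the domain has a move to a position whose value is allowed at $p$.
\item[(A2)] Each $\lambda_\theta$ satisfies (C1) and (C2) on $G_\theta$. For each
universal position $p=(v,s)$ in the domain, $\lambda_{\theta(p)}$ refutes $q_s$
at $v$.
\item[(A3)] For each $\theta$ and each arc from $\nu$ to $\nu'$ in
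$D^{\lambda_\theta}$, we have $h(\nu)|\theta\leq h(\nu')|\theta$. The inequality
is strict if the arc is one-way.
\end{enumerate}
\end{definition}

\begin{prop}\label{prop-annot}
The automaton $\A$ accepts a finite graph if and only if some finite graph has an
annotation in some template.
\end{prop}

\begin{proof}
Let $G$ be accepted. Take a progress measure $\mu$, let $\theta(p)$ be the largest
value allowed at $p$, and put $\lambda_\theta=\lambda_{G_\theta}$. At a universal
position $p=(v,s)$, Eloise has a legal set $W$ of positions with values at most
$\theta(p)$. So $q_s$ is false at $v$ in $G_{\theta(p)}$, and
Lemma~\ref{lem-canon} gives (A2).

For each $\theta$, number the strongly connected components of
$D^{\lambda_\theta}$ in topological order, and let $h(\nu)(\theta)$ be the number
of the component of $\nu$. An arc at level $\theta$ is present at all lower
levels, so no entry of $h|\theta$ decreases along it. If it is one-way at level
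$\theta$, then by reversibility the entry at $\theta$ increases. This gives (A3).

Conversely, let $G$ be annotated. By (A3), no one-way arc of $D^{\lambda_\theta}$
lies on a cycle, so each $\lambda_\theta$ is a certificate on $G_\theta$. Take one
finite cover $K$ that is $n$-faithful for all these diagrams, with $n$ as in
Lemma~\ref{lem-sound}, and pull $\mu$ back to $K$. The moves in (A1) lift to $K$.
At a universal position over $p$, Eloise takes for $W$ all positions of value at
most $\theta(p)$. This is legal by (A2) and Lemma~\ref{lem-sound}. So $\mu$ is a
progress measure on $K$, and $K$ is accepted.
\end{proof}

\subsection{Searching for an annotation}

Neither the graph nor the template is bounded in Proposition~\ref{prop-annot}.
However, each vertex and edge mentions only boundedly many elements of the
template, and only their relative position matters.

The \emph{levels of a tuple} of elements of a template are its entries in $\Lv$,
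together with the first level at which any two distinct entries in $\Ht$ differ.
The \emph{type} of the tuple records the sort of each entry and the order among
its heights. It also records the order among its levels, which of them are
$\bot$, and the lengths of their common prefixes. An \emph{embedding} of templates
is a map that preserves types.

Padding heights with zeros embeds $\T(a,b)$ in $\T(a',b')$ whenever $a\leq a'$ and
$b\leq b'$. There are finitely many types of $m$-tuples. They can be listed,
since all of them occur in $\T(m^2+m,m)$.

\begin{lemma}\label{lem-ramsey}
For every template $\T$ and all $m$ and $\ell$, there is a template $\T'$ with the
following property. For every coloring of the $m$-tuples of $\T'$ with $\ell$
colors, there is an embedding of $\T$ in $\T'$ on whose image the color of a tuple
depends only on its type.
\end{lemma}

\begin{proof}
We first prove a version for words. Fix $n$, $b$, a length of tuples and a number
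of colors. Let $b'$ be large, and color the tuples of words in $[b']^n$. By the
product Ramsey theorem~\cite{GRS90}, there are sets $I_1,\dots,I_n\subseteq[b']$
of size $b^n$ such that, on $I_1\times\dots\times I_n$, the color of a tuple
depends only on its order type in each coordinate. Choose order embeddings $g_j$
of the lexicographically ordered set $[b]^j$ into $I_j$. The map
\[
c_1\cdots c_n\ \longmapsto\ g_1(c_1)\,g_2(c_1c_2)\cdots g_n(c_1\cdots c_n)
\]
preserves lexicographic order and first differences. On its image, these two data
determine the order type in each coordinate, and hence the color.

Now let $\T=\T(a,b)$. Choose $a'$ by the version for words, for $[a]^d$ and tuples
of length $m^2+m$, with functions from types to $[\ell]$ as colors. Let $\Lv'$ be
the corresponding set of levels. Then choose $b'$ for $[b]^{\Lv'}$ and tuples of
length $m$. Here the color of a tuple of heights lists the colors of all the
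$m$-tuples that can be formed from its entries and from levels in $\Lv'$.

Given a coloring of $\T(a',b')$, the choice of $b'$ yields a copy of $\T(a',b)$
on which the color of a tuple depends only on its type and its levels. The choice
of $a'$ then yields a copy of $[a]^d$ in $[a']^d$ on which the dependence on the
levels disappears. Keep $\bot$ fixed, and pad the heights with zeros outside these
levels.
\end{proof}

We next isolate the search problem. A \emph{configuration} is an $m$-tuple of
elements of a template together with a label from a fixed finite set. Types of
configurations, and of pairs of them, include the labels. A \emph{local system}
specifies a set of \emph{admissible} types of configurations, and a subset of
\emph{initial} ones. For each admissible type it also specifies a non-empty set of
\emph{requests}, each of which is a set of types of pairs of admissible
configurations. A configuration $\kappa'$ \emph{meets} a request of $\kappa$ if
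the type of $(\kappa,\kappa')$ belongs to the request. A \emph{solution} is a set
of admissible configurations in one template, including an initial one, in which
every request of every member is met by a member.

\begin{lemma}\label{lem-local}
One can compute a local system that has a solution if and only if some finite
graph has an annotation.
\end{lemma}

\begin{proof}
At a fixed vertex or dart, $\lambda_\theta$ decreases with $\theta$, so it changes
fewer than $|\Gamma|$ times. It is described by its list of values and the levels
at which it changes. Thus the propositions and the annotation of a vertex or an
edge are described by a finite label and a tuple of fixed length.

At a vertex or an edge, conditions (C1), (C2) and (A3) for a level $\theta$ depend
only on which of the levels of the relevant tuple are at most $\theta$. It
suffices to check them at these levels and at $\bot$. Hence all the local
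conditions on an annotation, including those on allowed values, are determined by
labels and types.

Let a configuration describe an annotated vertex together with an annotated dart
entering it. It is admissible if the conditions on the vertex hold, and initial if
moreover $\mu$ is defined for $s_0$. It has one request for each existential state
for which $\mu$ is defined. This request asks for a configuration whose dart,
taken to start at the present vertex, provides the move in (A1) and satisfies the
edge conditions in both directions. We add a trivial request, which the
configuration itself meets, and we allow a dummy dart in an initial configuration.

An annotated graph clearly gives a solution. Conversely, take the members of a
solution as vertices, and add one edge for each non-trivial request. The component
of an initial configuration is a finite annotated graph.
\end{proof}

The proof of the next proposition makes a strategy depend only on types, in the
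way that Ramsey arguments produce the canonical functions of~\cite{BP21}.

\begin{prop}\label{prop-decide}
It is decidable whether a local system has a solution.
\end{prop}

\begin{proof}
A \emph{selector} chooses one request for each admissible type. There are finitely
many selectors. For a selector $\sigma$, a \emph{$\sigma$-path} is a sequence of
configurations in one template, each of which meets the selected request of its
predecessor. Embeddings preserve $\sigma$-paths.

\begin{claim}
There is a solution if and only if, for every selector $\sigma$, some template
contains an infinite $\sigma$-path starting at an initial configuration.
\end{claim}

\begin{proof}
A solution contains such paths. Conversely, take one template $\T$ that contains
such a path for every selector. Let $\T'$ be given by Lemma~\ref{lem-ramsey},
where a color assigns a request to each label, and suppose that $\T'$ contains no
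solution.

Start with all admissible configurations of $\T'$. Repeatedly delete one that has
a request met by no remaining configuration, and color it with that request. All
initial configurations are eventually deleted. Color the survivors with arbitrary
requests of their own. A configuration that meets the color of a deleted one was
itself deleted earlier. So no infinite path from an initial configuration follows
the colors. But on some copy of $\T$ the colors are given by a selector, and this
copy contains such a path. This is a contradiction.
\end{proof}

It remains to decide the condition for a fixed $\sigma$. Let $R_n$ be the set of
types of pairs that are joined by a $\sigma$-path of length $n$ in some template.
The set $R_1$ is given. We claim that $R_{n+1}$ consists of the types of
$(\kappa,\kappa'')$ for all triples $(\kappa,\kappa',\kappa'')$ such that
$(\kappa,\kappa')$ has its type in $R_n$ and $(\kappa',\kappa'')$ has its type in
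$R_1$.

One inclusion is clear. For the other, take a template that contains both the
triple and a path of length $n$ whose ends have the type of $(\kappa,\kappa')$.
Apply Lemma~\ref{lem-ramsey}, coloring pairs according to whether a path of length
$n$ joins them in the larger template. In the resulting copy, $\kappa$ and
$\kappa'$ are joined by such a path, and the claim follows.

We can therefore compute $R=\bigcup_{n\geq1}R_n$ as a least fixpoint over the
finite set of types. An infinite path in a template must revisit a configuration.
So if the required path exists, there is a pair $(\kappa,\kappa')$ with $\kappa$
initial such that $(\kappa,\kappa')$ and $(\kappa',\kappa')$ both have their types
in $R$. Conversely, given such a pair, the same argument combines the path and the
cycle in one template, this time by coloring configurations according to whether
they lie on a cycle.
\end{proof}

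\begin{theorem}\label{thm-main}
Finite satisfiability for \gnup{} is decidable. In particular, it is decidable for
UNFP with arbitrary parameters.
\end{theorem}

\begin{proof}
Combine Propositions~\ref{prop-aut} and~\ref{prop-annot}, Lemma~\ref{lem-local}
and Proposition~\ref{prop-decide}. All the reductions are effective by
Lemma~\ref{lem-gamma}.
\end{proof}

\section{Discussion}\label{sec-disc}

\subsection{Logics that are covered}

The logics UNTC and GNTC are fragments of \gntc{}. Both ICPDL and unary negation
with regular path expressions translate into UNTC in polynomial time~\cite{FF26}.
By Theorem~\ref{thm-tc}, finite satisfiability is in 2ExpTime for all four logics.
It is 2ExpTime-complete for the three that contain the first-order unary negation
fragment.

An ontology $\Phi$ finitely entails a Boolean query $q$ if and only if
$\Phi\land\neg q$ has no finite model. Hence finite entailment of unions of
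conjunctive two-way regular path queries is in 2ExpTime for ontologies in GNFP.
These include $\mathcal{ALCI}$ ontologies and frontier-guarded existential rules
without constants. By Theorem~\ref{thm-main}, finite entailment remains decidable
for the nested monadic and guarded queries of~\cite{BKR15}.

\subsection{Complexity of the general case}

Theorem~\ref{thm-main} cannot be improved to an elementary bound. Containment of
nested monadic queries is non-elementary~\cite{BKR15}. These queries are
expressible in UNFP with parameters, and a failure of containment always has a
finite witness because they are Datalog queries.

On arbitrary structures, the complexity is elementary when the nesting depth of
parameters is fixed~\cite{BBV16}. We do not obtain the corresponding bound on
finite structures, except for transitive closures, since the set $\Gamma$ is built
from MSO types of the whole query. Determining the exact complexity for each fixed
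depth remains open.

\end{document}
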